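\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\Spin}{\mathit{Spin}}
\DeclareMathOperator{\tr}{tr}

\title{\bf Supersymmetric couplings of M-theory\\ at sixteen derivatives and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The M-theoretic Lichnerowicz formula restricts the corrections to eleven-dimensional supergravity by imposing one consequence of supersymmetry. Here we impose all of the linearised Ward identities, keeping the flux and the fermions, and study their local solutions, the supervertices. We classify five-point supervertices to all orders in derivatives. The first one is a coupling $D^6R^5$ with sixteen derivatives. We then prove that a supervertex with $n\geq6$ legs has at least $\max(17,n+10)$ derivatives. There are therefore exactly five higher-derivative supervertices through sixteen derivatives, and the effective action has at most five free coefficients to this order. The existence of non-linear completions is not addressed.
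\end{abstract}

\tableofcontents

\section{Introduction}

At two derivatives, supersymmetry determines eleven-dimensional supergravity completely \cite{CJS}. One would like to know how much freedom it leaves in the rest of the M-theory effective action. Coimbra and Minasian \cite{CM} approached this question through a generalised Lichnerowicz formula,
\begin{equation}\label{lich}
\tilde D^aD_a\varepsilon=-\tfrac14\rho\cdot\varepsilon ,
\end{equation}
where $D_a$ gives the gravitino variation and $\tilde D^a$ is the gamma-trace of the gravitino kinetic operator. They require $\rho$ to consist of a scalar and an eight-form. Neglecting flux and Ricci terms, they found no solutions at orders $R^2$ and $R^3$, and two at order $R^4$ within a minimal ansatz. The flux terms and the higher orders were left open.

Formula \eqref{lich} expresses only part of supersymmetry, and the remainder gives more information. Variations containing the flux select one of the two $R^4$ invariants \cite{Hy}. Sethi \cite{Se} has now proved that there is exactly one deformation through eight derivatives, and its bosonic part has been computed \cite{Se,BG}. The proof uses \emph{supervertices}, the contact amplitudes that satisfy the supersymmetry Ward identities by themselves. Every independent supersymmetric coupling begins with one.

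Less is known at higher orders. Wang and Yin \cite{WY} conjectured that the only F-term supervertices are the four-point couplings $R^4$, $D^4R^4$ and $D^6R^4$. More recently, Shaibat \cite{Sh} has proposed an exclusion of supervertices with five or more legs below sixteen derivatives.\footnote{We know this work only through its description in \cite{Se}. Our argument includes an independent proof of the exclusion, but we do not claim that statement as new.}

We shall go past this threshold in two directions. Let $\cV_n^w$ be the space of supervertices with $n$ legs and $w$ derivatives, with any field content and either parity. Our first result determines the five-point supervertices \emph{at every order}:
\begin{equation}\label{resA}
\cV_5^w\;\cong\;\mathcal P^{\,w-16}\oplus\mathcal G^{\,w-8}.
\end{equation}
Here $\mathcal P$ is the space of symmetric polynomials in the five-point Mandelstam variables, and $\mathcal G$ is the space of contact amplitudes of five positive-helicity gravitons in four dimensions. Superscripts count derivatives, and $\mathcal G$ starts at ten. The second result is a bound for all higher multiplicities:
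\begin{equation}\label{resB}
\cV_n^w=0\qquad\text{for}\quad n\geq6,\quad w<\max(17,\,n+10).
\end{equation}
Together with the known cases $n=3,4$, these give the complete list in table \ref{tab:list}. The last entry shows that the threshold of sixteen derivatives is attained, and by a single coupling.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccccc}
Coupling & $R^4$ & $D^4R^4$ & $D^6R^4$ & $D^8R^4$ & $D^6R^5$\\ \hline
Derivatives & 8 & 12 & 14 & 16 & 16\\
Legs & 4 & 4 & 4 & 4 & 5
\end{tabular}
\caption{All eleven-dimensional supervertices with $2<w\leq16$.}\label{tab:list}
\end{table}

Several of our tools are borrowed. The four-dimensional Ward identities were solved and applied to counterterms in \cite{EFK,BE}. Counting soft zeros along complex lines is a technique of \cite{CK}, used in eleven dimensions in \cite{Se}. We add two ingredients. The first is an induction on the number of legs which passes through amplitudes that are \emph{not} Lorentz invariant. The second is an exact criterion for a four-dimensional five-point amplitude to be local in eleven dimensions.

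Section \ref{sec:sugra} gives the definitions and recalls how supervertices control the action. Section \ref{sec:ward} sets up the method, and section \ref{sec:high} proves \eqref{resA} and \eqref{resB}. Section \ref{sec:app} returns to the effective action and to \eqref{lich}. Open questions are collected in section \ref{sec:future}.

\section{Eleven-dimensional supergravity}\label{sec:sugra}

We expand about flat space with zero flux and take momenta in $V=\C^{11}$. For null $k\neq0$, the plane waves of the metric, three-form and gravitino, modulo gauge transformations, form the representation
\begin{equation}
\cH_k=\mathbf{44}\oplus\mathbf{84}\oplus\mathbf{128}
\end{equation}
of $\Spin(9)$. We call their polarisations $\zeta$, $C$ and $\psi$. The spaces $\cH_k$ make up a holomorphic bundle on which the 32 supercharges act. Derivatives are counted by the scaling
\begin{equation}\label{weight}
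(k,\zeta,C,\psi)\mapsto(t^2k,\zeta,C,t\psi).
\end{equation}
A quantity has \emph{weight} $w$ if it scales as $t^{2w}$. A supercharge has weight $\frac12$.

Let $K_n$ be the set of $n$ non-zero null momenta that sum to zero and are not all proportional. Since $k_i^\perp+k_j^\perp=V$ for any non-proportional pair, the total momentum is a submersion along $K_n$. Hence $K_n$ is smooth of dimension $10n-11$. For $n\geq4$ it is connected.\footnote{The subset $k_{n-1}\cdot k_n\neq0$ is a bundle of connected affine quadrics over a connected set of $(k_1,\dots,k_{n-2})$. Its complement has dimension at most $10n-12$.}

By an \emph{amplitude} we mean a holomorphic section of $(\cH_{k_1}\otimes\dots\otimes\cH_{k_n})^*$ over $K_n$, with Bose and Fermi symmetry. Let $\cA_n^w$ be the space of amplitudes of weight $w$ annihilated by the 32 total supercharges. The supervertices are its Lorentz-invariant elements,
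\begin{equation}
\cV_n^w=(\cA_n^w)^{\Spin(11)}.
\end{equation}
They have an even number of fermions, so their weight is an integer. Appendix \ref{app} shows that for $n\geq3$ amplitudes are the same as gauge-invariant local vertices, modulo total derivatives and the free field equations. Chern--Simons vertices are included.

\subsection{Review of higher-derivative deformations}

Let $\mathcal D_w$ be the space of first-order supersymmetric deformations of the action of weight $w>2$. As in \cite{Se}, these are local, Poincar\'e-invariant formal power series in the fields, taken modulo field redefinitions and total derivatives. The gauge transformations may also be deformed.

We recall the reduction to supervertices given in section 2.6 of \cite{Se}. Higher-derivative quadratic terms are first removed by a field redefinition. Suppose that the lowest remaining vertex has $n$ fields. It is gauge invariant up to the free equations and a total derivative. It also gives the entire change in the $n$-point tree amplitude, so it defines an element of $\cV_n^w$. If this element vanishes, a field redefinition removes the vertex and one proceeds to $n+1$. Thus
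\begin{equation}\label{Dbound}
\dim\mathcal D_w\leq\sum_{n\geq3}\dim\cV_n^w .
\end{equation}
We shall need this only in section \ref{sec:app}.

\section{Ward identities in four-dimensional kinematics}\label{sec:ward}

A \emph{splitting} is an orthogonal decomposition $V=V_4\oplus V_7$ with $V_4$ oriented. For momenta $k_i=\lambda_i\tl_i$ in $V_4$, the states form the $N=8$ multiplet. An amplitude is then a polynomial in Grassmann variables $\eta_i^A$, where $A=1,\dots,8$ is a spinor index of $\Spin(7)$. Degree $r$ in $\eta_i$ corresponds to helicity $h=2-r/2$. Table \ref{tab:states} gives the eleven-dimensional origin of each state.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccccc}
$|h|$ & $2$ & $3/2$ & $1$ & $1/2$ & $0$\\ \hline
metric & $\mathbf1$ & & $\mathbf7$ & & $\mathbf1+\mathbf{27}$\\
gravitino & & $\mathbf8$ & & $\mathbf8+\mathbf{48}$ & \\
three-form & & & $\mathbf{21}$ & & $\mathbf7+\mathbf{35}$
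\end{tabular}
\caption{The $\Spin(7)$ content of $\cH_k$.}\label{tab:states}
\end{table}

The three-form states of helicity $+1$ and $-1$ have field strengths $x\wedge u$ and $\bar x\wedge u$. Here $u\in\Lambda^2V_7$, while $x=\tl\tl$ and $\bar x=\lambda\lambda$ are self-dual and anti-self-dual two-forms on $V_4$. A component amplitude of weight $w$ and total helicity $h_{\rm tot}$ has
\begin{equation}\label{deg}
\deg_\lambda=w-h_{\rm tot},\qquad\deg_{\tl}=w+h_{\rm tot}.
\end{equation}

The supercharges are $\sum_i\lambda_i\eta_i^A$ and $\sum_i\tl_i\,\partial/\partial\eta_i^A$. Regard $\lambda$ and $\tl$ as orthogonal subspaces of $\C^n$, and suppose that $\lambda$ has rank two. The first set of charges forces a factor $\delta_A=\sum_{i<j}\ab{ij}\eta_i^A\eta_j^A$ for each $A$. The second allows only combinations of the $\eta_i^A$ with coefficients in $\tl^\perp$. The general solution is therefore
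\begin{equation}\label{sol}
A=\delta_1\cdots\delta_8\,f,\qquad f\in\Lambda^\bullet(\C^8\otimes E),\qquad E=\tl^\perp/\lambda .
\end{equation}
This description is covariant under $SL(8)$. When $\tl$ also has rank two, $E$ has rank $n-4$, and $\det E$ has a generator $e$ defined by
\begin{equation}\label{edef}
\delta\, e=\frac{1}{2(n-2)!}\,\epsilon^{ijk\dots l}\,[ij]\,\eta_k\cdots\eta_l .
\end{equation}
Note that $e$ has degree $-2$ in $\lambda$.

\subsection{Soft method}\label{sec:soft}

We return to general momenta and take $0\neq A\in\cA_n^w$ with $n\geq5$. Near a point of $K_{n-1}$, the first $n-1$ momenta can be adjusted holomorphically to absorb a small null $k_n$, because their total momentum is a submersion. Make such a choice, trivialise the bundles of these legs, and expand $A$ in a Laurent series under the scaling \eqref{weight} of leg $n$ alone.

The term of weight $d$ is a holomorphic section of a homogeneous bundle over the projective quadric of null directions $k_n$. For the three fields, the highest weights of these bundles are
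\begin{equation}
C:\ (d,1,1,1,0),\qquad\psi:\ (d,\tfrac32,\tfrac12,\tfrac12,\tfrac12),\qquad\zeta:\ (d,2,0,0,0).
\end{equation}
By the Borel--Weil theorem, sections exist only when the weight is dominant, and they then form the corresponding irreducible representation. Hence
\begin{equation}\label{dmin}
d\geq1\ \text{ for }C,\qquad d\geq\tfrac32\ \text{ for }\psi,\qquad d\geq2\ \text{ for }\zeta .
\end{equation}
In particular, a term with $d=1$ is a linear function of the four-form $G_n=k_n\wedge C_n$. A term with $d=\frac32$ is a linear function of the gravitino field strength.

Call the smallest $d$ that occurs the \emph{soft weight} of $A$. It is finite because $K_n$ is connected. The leading term does not depend on the choices made, so it is defined on all of $K_{n-1}$ and is symmetric in the remaining legs. The supercharge of leg $n$ raises $d$ by $\frac12$, and the recoil of the other legs raises it by at least $1$. We obtain the basic inductive step:
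\begin{quote}
\emph{If $A\in\cA_n^w$ has soft weight $d$, the coefficients of its leading soft term belong to $\cA_{n-1}^{w-d}$.}
\end{quote}
This construction is Lorentz equivariant.

For $n\geq6$, \emph{these coefficients again have soft weight at least $d$}. To see this, expand simultaneously in legs $n-1$ and $n$ near $K_{n-2}$. No term has weight below $d$ in leg $n$, and by symmetry the same holds for leg $n-1$.

Finally, in four-dimensional kinematics a term of weight $d$ for a state of helicity $h$ scales as
\begin{equation}\label{softorder}
t^{\,d-h}\quad\text{under }\lambda_n\to t\lambda_n,\qquad t^{\,d+h}\quad\text{under }\tl_n\to t\tl_n .
\end{equation}

\section{Higher-derivative terms}\label{sec:high}

\subsection{Three- and four-point couplings}

These cases are known \cite{DS,WY,Se}. We include them because the four-point statement is needed without Lorentz invariance.

Any point of $K_3$ lies in a $V_4$ with all $\tl_i$ proportional. Then $E=0$, so \eqref{sol} has $h_{\rm tot}=-2$ and degree $w-2$ in $\tl$. A Lorentz transformation rescales all the $\tl_i$ together. Hence $\cV_3^w=0$ for $w\neq2$.

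At four points $E=0$ again, and there is a single solution at generic momenta. It is spanned by the $R^4$ supervertex $\cK\in\cV_4^8$ of \cite{DS}, whose graviton components are $[ij]^4\ab{kl}^4$. If some Mandelstam variable is non-zero, the momenta lie in a $V_4$ and one of these components is non-zero. For $A\in\cA_4^w$, the ratio $A/\cK$ is thus holomorphic outside codimension two.

The variety of four null momenta with zero sum is a complete intersection of dimension $29$, and the complement of $K_4$ in it has dimension $19$. It is therefore normal, so the ratio extends. Being homogeneous, it is a polynomial:
\begin{equation}\label{four}
A=P(k_1,\dots,k_4)\,\cK,\qquad P\text{ symmetric of degree }w-8 .
\end{equation}
For a supervertex, $P$ is a polynomial in $\sigma_2=s^2+t^2+u^2$ and $\sigma_3=stu$. This accounts for the first four entries of table \ref{tab:list}.

We shall use the following notation for generic four-point kinematics. The momenta span a non-degenerate space $V_3$, with orthogonal complement $V_8$ and orthogonal basis
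\begin{equation}
v_1=k_1+k_2,\qquad v_2=k_1+k_3,\qquad v_3=k_1+k_4 .
\end{equation}
The double transpositions of the legs, which form the Klein group, act as the rotations by $\pi$ about the $v_i$. The splittings that contain the momenta have $V_4=V_3\oplus\C\hat y$, with $\hat y$ a unit vector in $V_8$. As $\hat y$ varies, the forms $\sigma\wedge u$ with $\sigma\in\Lambda^2V_4$ and $u\in\Lambda^2V_7$ span
\begin{equation}
W=(V_3\wedge\Lambda^3V_8)\oplus(\Lambda^2V_3\wedge\Lambda^2V_8)\subset\Lambda^4V .
\end{equation}

\subsection{Five-point amplitudes}\label{sec:five}

Five generic momenta span a non-degenerate four-plane. An element $A\in\cA_5^w$ is therefore determined by its restrictions to all splittings.

Now $E$ is spanned by $e$, and the coefficients of $f$ in \eqref{sol} define a linear function $g$ on the one-particle multiplet. For a state $\Phi$ of helicity $h$, with gravitons on the first four legs,
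\begin{equation}\label{comp}
A(1^+2^+3^-4^-\Phi)=[12]^4\ab{34}^4\,\tau^{2h}\,g(\Phi),\qquad\tau=\frac{\ab{34}}{[12]} .
\end{equation}
By \eqref{edef}, $g(\Phi)$ is totally symmetric in the five legs for integer $h$, and totally antisymmetric otherwise. It carries helicity $h$ in \emph{every} leg and has degree $w-8-5h$ in $\lambda$. In particular $w-h$ is an integer.

Each $g(\Phi)$ is a polynomial in the spinors. Indeed, $X=\{\sum_i\lambda_i\tl_i=0\}$ is a complete intersection of dimension $16$. The locus where $\lambda$ or $\tl$ drops rank, or where a spinor vanishes, has dimension $14$. Away from this locus $X$ is smooth and $g$ is holomorphic. So $X$ is normal and $g$ extends.

\subsubsection{Two families of lines}

Suppose that the component \eqref{comp} vanishes with weight at least $d$ when leg five is soft. By symmetry, $g(\Phi)$ then vanishes in the same way for every leg.

Take a generic point of $X$ and a generic spinor $\chi$. Solve $\sum_{i\leq4}a_ik_i=\chi\tl_5$ for the $a_i$, and consider the line
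\begin{equation}
\lambda_i(z)=(1-za_i)\lambda_i\quad(i\leq4),\qquad\lambda_5(z)=\lambda_5+z\chi
\end{equation}
in $X$. The $a_i$ are non-zero, as one sees by trying $\chi=\lambda_5$. They are also distinct. If $a_1=a_2$ held for all $\chi$, the non-degenerate span of $k_3,k_4,k_5$ would contain the totally null two-plane $\{\chi\tl_5\}$, which is impossible.

By \eqref{softorder}, $g(\Phi)$ has four zeros of order at least $d-h$ on this line. Unless it vanishes, $w-8-5h\geq4(d-h)$. The same argument with $\lambda$ and $\tl$ exchanged reverses the sign of $h$, so
\begin{equation}\label{bound}
g(\Phi)\neq0\quad\Longrightarrow\quad w\geq8+4d+|h| .
\end{equation}
With \eqref{dmin}, metric states need $w\geq16$ and gravitino states need $w\geq\frac{29}2$. Three-form states need $w\geq12$ for $h=0$ and $w\geq13$ for $|h|=1$.

The second family lies in the zero set of
\begin{equation}
\omega=\det(k_1,k_2,k_3,k_4)\propto[12]\ab{23}[34]\ab{41}-\ab{12}[23]\ab{34}[41],
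\end{equation}
which is totally antisymmetric in the five legs. It does not vanish identically on any of the irreducible divisors $[ij]=0$ and $\ab{ij}=0$. So, outside codimension two in $X$, a point with $\omega=0$ has all $s_{ij}=2k_i\cdot k_j$ non-zero.

At such a point any three momenta span the same non-degenerate $V_3$. There is then a second relation $\sum_ia_ik_i=0$, in which the $a_i$ are distinct and can be chosen non-zero. The line
\begin{equation}\label{line2}
\lambda_i(z)=(1-za_i)\lambda_i,\qquad i=1,\dots,5,
\end{equation}
stays in $V_3$ and meets all five soft limits. Moreover $d\omega\neq0$ there, since $k_4$ and $k_5$ can be moved out of $V_3$ in opposite directions. By normality, \emph{a polynomial that vanishes on all the lines \eqref{line2} is divisible by $\omega$}.

\subsubsection{A vanishing criterion}

By \eqref{four}, the weight-one soft term of $A$ has the form $\cK\,P(k;G_5)$, where $k$ stands for $k_1,\dots,k_4$. Comparing with \eqref{comp}, a three-form state with field strength $G_5$ has
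\begin{equation}\label{gP}
g(\Phi)=\tau^{-2h}P(k;G_5)+\text{terms of soft weight}\geq2 .
\end{equation}
We claim that, for integer $w\leq15$,
\begin{equation}\label{crit}
P(k;\,\cdot\,)|_W=0\ \text{ for generic }k\quad\Longrightarrow\quad A=0 .
\end{equation}

By \eqref{bound}, only three-form states can contribute. For those with $|h|=1$ we have $G_5\in W$, so $d\geq2$ and \eqref{bound} excludes them. For those with $h=0$, the field strength lies in $W$ whenever $k_5\in V_3$. Hence $g(\Phi)$ has five double zeros on \eqref{line2}, while its degree is at most seven. It follows that $g(\Phi)/\omega$ is a totally antisymmetric polynomial of degree at most three in the momenta. Each of its monomials omits two legs and is annihilated by antisymmetrisation. This proves \eqref{crit}.

For $w\leq12$ the hypothesis of \eqref{crit} holds automatically, by \eqref{bound} and \eqref{gP}. We conclude that
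\begin{equation}\label{low}
0\neq A\in\cA_5^w,\quad w\leq14\quad\Longrightarrow\quad w\in\{13,14\}\ \text{ and $A$ has soft weight }1 .
\end{equation}

\subsection{Five-point couplings to all orders}

We now impose Lorentz invariance. Let $\Delta=\det(k_i\cdot k_j)_{i,j\leq4}$, a symmetric polynomial of weight eight which is proportional to $\omega^2$ on $X$.

Configurations with $\Delta\neq0$ can be moved into a fixed $V_4$, uniquely up to $S(O(4)\times O(7))$. Invariance under the identity component leaves only the three singlets of table \ref{tab:states}, all of which belong to the metric:
\begin{equation}\label{singlets}
g(\zeta)=g_+\,\zeta(\epsilon_-,\epsilon_-)+g_-\,\zeta(\epsilon_+,\epsilon_+)+\phi\,\tr_7\zeta .
\end{equation}
Here $\epsilon_\pm$ are the helicity vectors, with $\epsilon_+\cdot\epsilon_-=1$, and $\tr_7$ is the trace over $V_7$. The coefficients are symmetric Lorentz-invariant polynomials, so $g_+\in\mathcal G^{w-8}$.

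To fix phases, identify dotted and undotted spinors so that $\tl=\lambda$ describes momenta in $V_3=V_4\cap\hat y^\perp$. On that locus we take $\epsilon_\pm=(\hat y\pm i\hat z)/\sqrt2$, where $\hat z\in V_3$ is a unit vector orthogonal to the momentum. Reflection in $\hat y$ exchanges $\lambda\leftrightarrow\tl$ and $\epsilon_+\leftrightarrow-\epsilon_-$. By \eqref{comp}, invariance under the second component of the group says that $g_-$ is the mirror image of $g_+$, and that $\phi$ is parity even. Thus $\phi$ is a polynomial in the $s_{ij}$.

Conversely, every such pair $(g_+,\phi)$ defines a Lorentz-invariant solution of the Ward identities on $\Delta\neq0$. It may still have a pole where the momenta span a \emph{degenerate} four-plane, since these configurations lie in no splitting. We shall show that
\begin{equation}\label{glue}
A\text{ is holomorphic on }K_5\quad\Longleftrightarrow\quad\phi=g_+\ \text{ on the locus }\tl=\lambda .
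\end{equation}

\paragraph{Three-dimensional momenta.}
At $\tl=\lambda$ the transverse group is enlarged to $\Spin(8)$. The supercharges become $\sum_i\lambda_i\Gamma_i^I$, where $\Gamma_i^I=(\eta_i^A,\partial/\partial\eta_i^A)$ are sixteen Clifford generators for each leg. The generators of $\Spin(8)$ are constant linear combinations of $\sum_i\Gamma_i^{[I}\Gamma_i^{J]}$.

Now $\lambda$ is a null two-plane in $\C^5$, and \eqref{edef} makes $e$ a unit vector orthogonal to it. The metric on $\C^5$ is thus $e\otimes e$ plus terms with a factor in $\lambda$. On solutions of the Ward identities the generators reduce to $\Gamma_e^{[I}\Gamma_e^{J]}$, with $\Gamma_e=\sum_ie_i\Gamma_i$. In other words, $g$ transforms under $\Spin(8)$ exactly as an element of $\cH_k^*$.

On this locus $g_-=g_+$. Since $\zeta$ is traceless, \eqref{singlets} becomes
\begin{equation}\label{3d}
g(\zeta)=2g_+\,\zeta(\hat y,\hat y)+(g_++\phi)\tr_7\zeta=(g_+-\phi)\,\zeta(\hat y,\hat y)+(g_++\phi)\tr_8\zeta .
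\end{equation}
This is invariant under $\Spin(8)$ precisely when $\phi=g_+$. The condition in \eqref{glue} is therefore necessary.

\paragraph{Degenerate four-planes.}
Let $s\in\C^5$ denote the independent Mandelstam variables. Take a point $s_0$ with $\Delta=0$ and all $s_{ij}\neq0$. The other zeros of $\Delta$ have codimension two.

At $s_0$ we have $d\Delta\propto\sum_{i<j\leq4}a_ia_j\,ds_{ij}$, where $\sum_{i\leq4}a_ik_i=0$ is the relation among the three-dimensional momenta. These $a_i$ are distinct and non-zero, and the only constraint is $\sum_{i<j\leq4}ds_{ij}=0$. Hence $d\Delta\neq0$, and $\Delta$ is a local coordinate.

For $s$ near $s_0$, realise the Mandelstam variables by
\begin{equation}\label{slice}
k_i=p_i(s)\quad(i\leq3),\qquad k_4=p_4(s)+y,\qquad k_5=p_5(s)-y,\qquad y^2=\Delta/\Delta_3 .
\end{equation}
Here the $p_i\in V_3$ are holomorphic in $s$, $y\in V_8$, and $\Delta_3\neq0$ is the Gram determinant of $k_1,k_2,k_3$. Light-cone frames with a reference vector in $V_3$ trivialise the $\cH_{k_i}$ in a $\Spin(8)$-equivariant way.

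Let $\pi$ be an invariant projection onto the space of solutions at $(s_0,y=0)$, which we have just identified with $\cH_k^*$. The supercharges and $\pi$ together form a linear map that is injective at this point, so it has a holomorphic left inverse nearby. Thus $A$ is holomorphic wherever $\pi A$ is.

The three $\Spin(7)$ singlets lie in the three summands of $\mathbf{44}=\mathbf1+\mathbf8+\mathbf{35}$. Lorentz invariance therefore gives, for $\Delta\neq0$,
\begin{equation}
\pi A=f_0(s)+f_1(s)\,y+f_2(s)\,(y\otimes y)_{\rm traceless}.
\end{equation}
On $y=\mu\hat y$ the momenta stay in a fixed $V_4$, where $A$ is polynomial. So $f_0$, $\mu f_1$ and $\mu^2f_2$ are holomorphic in $\mu$. The $f_l$ depend on $\mu$ only through $\mu^2\propto\Delta$. It follows that $f_0$ and $f_1$ are regular and that $f_2$ has at most a simple pole in $\Delta$. By \eqref{3d}, its residue is proportional to $g_+-\phi$.

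If $\phi=g_+$, then $A$ is holomorphic on \eqref{slice}, including at small null $y\neq0$, where the momenta span a degenerate four-plane. On configurations of rank four the map to $s$ is a submersion, and by Witt's theorem its fibres are Lorentz orbits. Choosing $y(s)\neq0$ in \eqref{slice} gives a local section of this map. Thus $A$ is holomorphic along the whole fibre over $s_0$. Configurations of lower rank have dimension at most $36$, whereas $\dim K_5=39$. All omitted points therefore have codimension at least two, and Hartogs' theorem completes the proof of \eqref{glue}.

\paragraph{Solving the condition.}
An element $g_+\in\mathcal G$ contains ten more square brackets than angle brackets, so its weight is even. At $\tl=\lambda$ it becomes an $SO(3)$-invariant polynomial of even degree in the momenta. It is then $O(3)$ invariant, and equal to a symmetric polynomial $\phi_0(s)$. Since $\Delta$ has no repeated factor, the general solution of \eqref{glue} is
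\begin{equation}
g_+\in\mathcal G^{w-8}\ \text{ arbitrary},\qquad\phi=\phi_0+\Delta\,q,\qquad q\in\mathcal P^{w-16}\ \text{ arbitrary}.
\end{equation}
This proves \eqref{resA}.

\subsubsection{Minimal solution}

The lowest solution has $g_\pm=0$ and $\phi=\Delta$. It has weight sixteen and is determined by
\begin{equation}\label{new}
A(1^+2^+3^-4^-\zeta)=[12]^4\ab{34}^4\,\Delta\,\tr_7\zeta ,
\end{equation}
with the corresponding components for $C$ and $\psi$ equal to zero. For $\zeta=\epsilon\otimes\epsilon$, the factor $\Delta\tr_7\zeta$ is the Gram determinant of $k_1,k_2,k_3,k_5,\epsilon$. It is linear in the Riemann tensor of the fifth graviton, as \eqref{dmin} requires. This is the coupling $D^6R^5$.

It cannot be obtained by applying all 32 supercharges to a gauge-invariant amplitude. Such an amplitude would have weight zero, hence no momentum dependence, in conflict with \eqref{dmin}. In this strict sense \eqref{new} is an F-term with five legs.

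The next solution has weight eighteen and is also unique. Indeed $\mathcal P^2=0$, while $\mathcal G^{10}$ is spanned by the single invariant of degree five of a binary quartic.

\subsection{Couplings with six or more legs}

To prove \eqref{resB}, suppose that $0\neq A\in\cV_n^w$ with $n\geq6$, and that either $w\leq n+9$ or $(n,w)=(6,16)$. We shall derive a contradiction with \eqref{crit}.

\subsubsection{Reduction to five legs}

Take leading soft terms repeatedly until five legs remain. By section \ref{sec:soft}, the soft weights are at least one and never decrease. If $w\leq n+9$, the five-point amplitudes so obtained have weight at most $14$. By \eqref{low} their soft weight is one, so every earlier soft weight was one too.

For $(n,w)=(6,16)$, the same reasoning excludes a soft weight $d\geq2$. If $d=\frac32$, the five-point amplitudes have weight $\frac{29}2$, and \eqref{bound} allows only $|h|=\frac12$. For $h=\frac12$, the polynomial $g(\Phi)$ has degree four in $\lambda$ and five zeros on \eqref{line2}. Hence $g(\Phi)/\omega$ is a symmetric multilinear function of $\tl_1,\dots,\tl_5$, which has spin $(0,\frac52)$. But it must depend equivariantly on the gravitino field strength, which contains no spin above $\frac32$. So it vanishes, and likewise for $h=-\frac12$. Thus $d=1$ here as well.

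In every case we obtain a non-zero family $B(G_6,\dots,G_n)$ of five-point amplitudes of weight $13$, $14$ or $15$. Its weight-one soft term is
\begin{equation}
\cK\,P(k;G_5,\dots,G_n).
\end{equation}
This is the term of weight $(1,\dots,1)$ in the simultaneous expansion of $A$ in legs $5,\dots,n$. Hence $P$ is Lorentz invariant, symmetric in the four momenta, and symmetric and multilinear in the four-forms. By \eqref{crit}, it suffices to prove that $P=0$ for $G_5\in W$.

Fix arbitrary $G_7,\dots,G_n$ and write $H(G_5,G_6)$ for the resulting bilinear form. It is the double soft term of a six-point amplitude $A'\in\cA_6^{w'}$, with $w'=w-n+6$. Either $w'\in\{14,15\}$, or $w'=16$ and $A'=A$ is Lorentz invariant. We first show that
\begin{equation}\label{vv}
H(\sigma\wedge u,\sigma'\wedge u')=0\qquad\text{for all }\sigma,\sigma'\in\Lambda^2V_4,\quad u,u'\in\Lambda^2V_7,
\end{equation}
in every splitting that contains the momenta.

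At six points $E$ has rank two. A section of $S^jE$ is a function $F(\lambda,\tl,\xi)$, of degree $j$ in $\xi\in\lambda^\perp$ and invariant under shifts of $\xi$ along $\tl$. For fixed generic $(\tl,\xi)$, the spinors $\lambda$ range over a six-dimensional vector space with a subset of codimension two removed. By Hartogs' theorem, a homogeneous section therefore obeys
\begin{equation}\label{hartogs}
\deg_\lambda F<0\ \Rightarrow\ F=0,\qquad\deg_\lambda F=0\ \Rightarrow\ F\text{ is independent of }\lambda .
\end{equation}

\subsubsection{Equal helicities}

Let $T\in\Lambda^2\C^8\otimes\Lambda^2\C^8$ be the component $A'(1^+2^+3^-4^-\Phi_5\Phi_6)$ with $h_5=h_6=1$. It comes from the part of \eqref{sol} with $f$ in
\begin{equation}
\Lambda^4(\C^8\otimes E)=(\Lambda^4\C^8\otimes S^4E)\ \oplus\ (S_{(2,1,1)}\C^8\otimes S^2E)\,e\ \oplus\ (S_{(2,2)}\C^8)\,e^2 ,
\end{equation}
where $S_\mu$ denotes the Young symmetry $\mu$. By \eqref{deg}, the coefficients of $1$, $e$ and $e^2$ have degrees $w'-18$, $w'-16$ and $w'-14$ in $\lambda$.

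For $w'\leq15$, the first two vanish by \eqref{hartogs}. For $w'=16$ the first still vanishes. The second then does not contribute either, because it is antisymmetric in the two index pairs, while a $\Spin(7)$-invariant $T$ is symmetric. In all cases $T$ has the symmetries of a Riemann tensor on $\C^8$.

Now let $\lambda_6\to0$. In $\Lambda^2\C^8=\mathbf{21}+\mathbf7$, the $\mathbf7$ belongs to the metric and drops out by \eqref{dmin} and \eqref{softorder}. The limit of $T$ is thus a curvature tensor of holonomy $\Spin(7)$. Such tensors form the irreducible representation $\mathbf{168}$ \cite{Sa}. In $S^2(\Lambda^2V_7)=\mathbf1+\mathbf{27}+\mathbf{35}+\mathbf{168}$, this is the space of Weyl tensors on $V_7$. Taking leg five soft as well, we find that
\begin{equation}\label{pp}
H(x\wedge u,x'\wedge u')\ \text{ is a Weyl tensor in }(u,u').
\end{equation}
The same holds for two anti-self-dual forms. For $w'=16$ these tensors are $\Spin(7)$ invariant, so they vanish.

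\subsubsection{Opposite helicities}

We next show that
\begin{equation}\label{pm}
H(x\wedge u,\bar x\wedge u')=0 .
\end{equation}
Regard the left-hand side as a polynomial in $k_1,\dots,k_4\in V_4$. By \eqref{gP}, it equals $\tau^2g|_{\lambda_5=0}$, where $g$ has degree $m=w'-14$ in $\lambda$. As $\tau$ is Lorentz invariant, the left spin of this polynomial is at most $m/2$. Exchanging the roles of the two four-forms gives the same bound on its right spin.

\paragraph{The case $w'=14$.}
The polynomial is a symmetric scalar of degree four. It is therefore $\ell(x)\sigma_2$, with $\ell$ linear. Momentum conservation gives $s_{12}^2\propto\tau^2[12]^2[34]^2$, so
\begin{equation}
g\propto\ell(x_5)\big([12]^2[34]^2+[13]^2[24]^2+[14]^2[23]^2\big).
\end{equation}
This holds for all $\tl_i$, since $g$ does not depend on $\lambda$. It vanishes at $\tl_1=\tl_2=\tl_3$. By symmetry it must vanish at $\tl_1=\tl_2=\tl_5$, where it equals $2\ell(x_5)[53]^2[54]^2$. Hence $\ell=0$.

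\paragraph{The case $w'=15$.}
The polynomial is a sum of components of symmetric covariant vectors of degree five. Any such vector has the form $\sum_iq_i\,v_i+q\,{*}(v_1\wedge v_2\wedge v_3)$, with coefficients polynomial in $s,t,u$. The Klein group sets $q_i=0$. The coefficient $q$ is linear and totally antisymmetric in $s,t,u$, so it vanishes too.

\paragraph{The case $w'=16$.}
Consider the $SL(8)$-singlet part of $A$ with $h_{\rm tot}=0$. It is a section $F$ of $S^8E$ of degree zero in $\lambda$. By \eqref{hartogs} it depends only on the six vectors $Z_i=(\tl_i,\xi_i)\in\C^3$. It is holomorphic outside codimension two and homogeneous, hence polynomial.

By helicity, $F$ has degree four in each $Z_i$. It has degree eight in each row of the matrix $(Z_1,\dots,Z_6)$, and it is invariant under $SL(2)$ and under shifts of $\xi$ along $\tl$. So it is a highest-weight vector of weight zero for $SL(3)$, that is, an invariant.

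At $\lambda_6=0$, all components with a scalar on leg six vanish. This condition is preserved by $SL(8)$, so it holds for the singlet part. There it says that the coefficient of $\xi_6^4$ in $F$ is zero. Thus $F$ vanishes at $Z_6=(0,0,1)$, and by $SL(3)$ invariance it vanishes everywhere. (This agrees with the analysis of seven-loop counterterms in \cite{BE}.)

The component of $A$ with $h_5=-1$ and $h_6=1$ is a $\Spin(7)$-invariant endomorphism of $\Lambda^2\C^8$. Let its eigenvalues be $a$ on the $\mathbf{21}$ and $b$ on the $\mathbf7$. We have just shown that its trace $21a+7b$ vanishes. Since $b\to0$ as $\lambda_6\to0$, so does $a$. This proves \eqref{pm}, and with it \eqref{vv}, for $w'=16$.

\subsubsection{Varying the splitting}

For $w'\leq15$ we still have to remove the Weyl tensors \eqref{pp}. Fix generic momenta and let $\hat y\in V_8$ vary. By \eqref{pp} and \eqref{pm}, the left-hand side of \eqref{vv} is a Weyl tensor on $V_7=V_8\cap\hat y^\perp$. It is also unchanged when both $\sigma$ and $\sigma'$ are dualised in $V_4$.

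First take $\sigma,\sigma'\in\Lambda^2V_3$. The tensor is then the restriction of a tensor $b$ on $V_8$ that does not depend on $\hat y$. In an orthonormal frame, put $b_{ij}=b(y_i\wedge y_j,y_i\wedge y_j)$. Tracelessness on $y_j^\perp$ gives $b_{ij}=\sum_lb_{il}$ for $i\neq j$. Summing over the seven values of $j$ shows that $\sum_lb_{il}=0$. All sectional curvatures therefore vanish, and so does the tensor. Dualising gives the same result for $\sigma,\sigma'\in V_3\wedge\hat y$.

Next take $\sigma=v\wedge\hat y$ and $\sigma'\in\Lambda^2V_3$. The tensor is $c(\hat y\wedge u,u')$, with $c$ independent of $\hat y$. On five orthonormal vectors, its pair symmetry reads
\begin{equation}
c(y_1\wedge y_2\wedge y_3,\,y_4\wedge y_5)=c(y_1\wedge y_4\wedge y_5,\,y_2\wedge y_3).
\end{equation}
This expression is thus antisymmetric in all five vectors, and the cyclic identity sets it to zero. By irreducibility, a Weyl tensor that vanishes on all orthonormal four-frames is zero. This completes the proof of \eqref{vv}.

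We can now finish the argument in all cases. Consider $H$ on $W\times W$. By \eqref{vv}, its $\Lambda^2V_8\times\Lambda^2V_8$ blocks vanish. So do its $\Lambda^3V_8\times\Lambda^2V_8$ blocks, because a generic three-plane contains a unit vector orthogonal to a generic two-plane. Its $\Lambda^3V_8\times\Lambda^3V_8$ blocks vanish whenever the two three-forms share a vector, so they are antisymmetric in all six indices.

These statements hold for every $G_7,\dots,G_n$, and $P$ is symmetric. A component of $P$ with three arguments in $W$ is then antisymmetric in nine indices of $V_8$, and vanishes. So $P(k;G,\dots,G)$ is at most quadratic in the $W$-components of $G$. Write these as $v_i\wedge C_i$ and $v_j\wedge v_l\wedge u_i$, with $(i,j,l)$ cyclic.

Finally, Lorentz invariance and Bose symmetry imply that $P(k;\,\cdot\,)$ is invariant under the Klein group of rotations of $V_3$. This group acts on the pairs $(C_i,u_i)$ by its three non-trivial characters, and trivially on the remaining components of $G$. Linear terms in $W$ are therefore forbidden. The only quadratic terms allowed contain $C_i\wedge C_i$, which is zero.

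Hence $P=0$ for $G_5\in W$. By \eqref{crit} the family $B$ vanishes, which is the desired contradiction. This proves \eqref{resB}.

\section{Application: the effective action}\label{sec:app}

\subsection{Counting the free coefficients}

Table \ref{tab:list} and \eqref{Dbound} give
\begin{equation}\label{dims}
\dim\mathcal D_w\leq
\begin{cases}
1& w=8,12,14,\\
2& w=16,\\
0& \text{all other }w\text{ with }3\leq w\leq16 .
\end{cases}
\end{equation}
For $w\leq8$ this is the upper bound of \cite{Se}. The parity symmetry of M-theory reverses the orientation and the sign of $C$. Up to a complex Lorentz transformation it is the scaling \eqref{weight} with $t=i$, so it acts on supervertices as $(-1)^w$. For parity-invariant theories, table \ref{tab:list} is thus complete through seventeen derivatives.

If two supersymmetric actions agree below weight $w$, their difference at weight $w$ is a first-order deformation. Write the four-point tree amplitude, up to normalisation, as
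\begin{equation}
\cK\Big(\frac1{stu}+c_8+c_{12}\sigma_2+c_{14}\sigma_3+c_{16}\sigma_2^2+\dots\Big).
\end{equation}
By induction on $w$, the numbers $c_8,c_{12},c_{14}$ determine the action through fifteen derivatives, up to field redefinitions and including all flux and fermion terms. At sixteen derivatives it suffices to add $c_{16}$ and one number from five-graviton scattering, which fixes the freedom to add \eqref{new}.

In M-theory, duality arguments give $c_8$ and $c_{14}$, and also $c_{12}=0$ \cite{GKV,GV}. The square of the eight-derivative deformation first contributes at weight fourteen. With $c_{12}=0$, all local terms with nine to thirteen derivatives can therefore be removed. This confirms, with flux included, the expectation of \cite{CM} that nothing is needed between the orders $R^4$ and $R^7$.

\subsection{Comments on the Lichnerowicz formula}

At first order in a correction, the operators of \cite{CM} contain derivatives only in combinations that reduce to commutators in \eqref{lich}. The form $\rho$ is then algebraic and linear in the tensors that define the correction. Multiplying these tensors by a scalar curvature invariant $I$ therefore gives another solution. Starting from their solution with no eight-form, one obtains the candidate couplings
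\begin{equation}\label{spur}
I\cdot\big(t_8t_8R^4-\tfrac14E_8\big),\qquad I=R_{abcd}R^{abcd}\quad\text{or}\quad R_{ab}{}^{cd}R_{cd}{}^{ef}R_{ef}{}^{ab},
\end{equation}
where $E_8$ is the eight-dimensional Euler density.

Neither can be the purely gravitational part of a first-order supersymmetric deformation, whatever flux and fermion terms are added. Such a deformation would have weight $12$ or $14$ and no four-graviton amplitude, so it would be trivial. Its six- or seven-graviton amplitude, however, would be the contact term of \eqref{spur}, which is non-zero. Indeed, in four dimensions $E_8=0$ and $t_8t_8R^4\propto R_+^2R_-^2$, where $R_\pm$ are the two halves of the Weyl tensor. The component with two negative helicities is $\ab{12}^4$ times the polarisation of the non-zero polynomial $I(R_+)R_+^2$.

So \eqref{lich} alone does not suffice at orders $R^6$ and $R^7$. Factorised terms of this kind were also argued against in \cite{CM}, by reduction to seven dimensions.

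\section{Future directions}\label{sec:future}

\subsection{Non-linear completion}

Equations \eqref{resA} and \eqref{resB} are exact statements about linearised supersymmetry, but \eqref{dims} is only an upper bound. We have not shown that \eqref{new} extends to all orders in the fields. Nor do we claim that it occurs in M-theory. If it does extend, the corresponding operator $D_a$ would give a sixteen-derivative test of the Lichnerowicz approach.

\subsection{Towards six points}

We do not know whether \eqref{resB} is sharp. The first undecided cases are $n=6,7$ at seventeen derivatives, which violate parity, and $n=6,7,8$ at eighteen. Six generic momenta span five dimensions. An analogue of \eqref{glue} for five-dimensional superamplitudes could therefore classify the six-point couplings to all orders.

\appendix

\section{Amplitudes and local vertices}\label{app}

We show that for $n\geq3$ amplitudes correspond bijectively to gauge-invariant vertices, modulo total derivatives and the free equations. Injectivity is proved in appendix B of \cite{Se}. We also need surjectivity, to know that the solutions \eqref{resA} are local.

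Let $M$ be the $\C[k]$-module of local expressions linear in the fields, modulo the free equations. The equations, their Noether identities and the reducibility relations of the three-form give a free resolution of $M$ of length four. Near any $k\neq0$, light-cone gauge splits $M$ into a free module, describing the pure gauge modes, and $256$ copies of $\C[k]/(k^2)$, describing $\cH_k^*$. There $M$ has a resolution of length at most one.

Tensor $n$ copies of the resolution and impose $\sum_ik_i=0$. The result is a complex of free modules on $V^{n-1}$. Its zeroth homology $M_n$ is the space of $n$-linear vertices modulo total derivatives and the free equations. Let $Z$ be the set of configurations of null momenta that do not lie in $K_n$.

Away from $Z$ the complex is exact in positive degrees. If some $k_i^2\neq0$, one eliminates $k_i$ by momentum conservation and is left with a tensor product of resolutions. On $K_n$, exactness follows because the $k_i^2$ have independent differentials. In the first case a gauge-invariant element of $M_n$ vanishes, since leg $i$ is pure gauge. In the second it is a section of $\bigotimes_i\cH_{k_i}^*$. The symmetric gauge-invariant sections of $M_n$ outside $Z$ are thus exactly the amplitudes.

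At a point of $Z$ with $j$ vanishing and $l=n-j$ non-vanishing momenta, the complex is equivalent to a free complex of length at most $4j+l$. The strata of $Z$ are as follows.
\begin{center}
\begin{tabular}{l|cc}
Stratum & Codimension in $V^{n-1}$ & Excess over $4j+l$\\ \hline
$j\geq1$, the rest not all proportional & $11j+l$ & $7j$\\
$l\geq2$, all proportional & $11j+10l-19$ & $7j+9l-19$\\
$l=0$ & $11j-11$ & $7j-11$
\end{tabular}
\end{center}
For $n\geq3$ the excess is always at least two. The acyclicity lemma then shows that the complex is a resolution everywhere, and the Auslander--Buchsbaum formula shows that $M_n$ has depth at least two along $Z$ \cite{Ei}. Under this condition, sections of a coherent sheaf extend uniquely across $Z$, in the analytic as well as the algebraic setting \cite{Sc}. A homogeneous section is polynomial, which proves the claim.

By uniqueness of the extension, the vertex inherits every linear symmetry of its amplitude, including supersymmetry.

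\begin{thebibliography}{99}

\bibitem{CJS} E.~Cremmer, B.~Julia and J.~Scherk, \emph{Supergravity theory in eleven dimensions}, Phys.\ Lett.\ B \textbf{76} (1978) 409.

\bibitem{CM} A.~Coimbra and R.~Minasian, \emph{M-theoretic Lichnerowicz formula and supersymmetry}, arXiv:1705.04330.

\bibitem{Hy} Y.~Hyakutake, \emph{Toward the determination of $R^3F^2$ terms in M-theory}, hep-th/0703154.

\bibitem{Se} S.~Sethi, \emph{Rigidity and the M-theory effective action through eight derivatives}, arXiv:2612.34124.

\bibitem{BG} N.~Bobev and F.~F.~Gautason, \emph{The eight-derivative action of eleven-dimensional supergravity}, arXiv:2612.29286.

\bibitem{WY} Y.~Wang and X.~Yin, \emph{Supervertices and non-renormalization conditions in maximal supergravity theories}, arXiv:1505.05861.

\bibitem{Sh} Shaibat, as cited in section 2.5 of \cite{Se} (reference 14 there).

\bibitem{EFK} H.~Elvang, D.~Z.~Freedman and M.~Kiermaier, \emph{Solution to the Ward identities for superamplitudes}, arXiv:0911.3169; \emph{A simple approach to counterterms in $N=8$ supergravity}, arXiv:1003.5018.

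\bibitem{BE} N.~Beisert, H.~Elvang, D.~Z.~Freedman, M.~Kiermaier, A.~Morales and S.~Stieberger, \emph{$E_{7(7)}$ constraints on counterterms in $N=8$ supergravity}, arXiv:1009.1643.

\bibitem{CK} C.~Cheung, K.~Kampf, J.~Novotny, C.-H.~Shen and J.~Trnka, \emph{A periodic table of effective field theories}, arXiv:1611.03137.

\bibitem{DS} S.~Deser and D.~Seminara, \emph{Counterterms/M-theory corrections to $D=11$ supergravity}, hep-th/9812136.

\bibitem{Sa} S.~Salamon, \emph{Riemannian Geometry and Holonomy Groups}, Longman (1989).

\bibitem{GKV} M.~B.~Green, H.~Kwon and P.~Vanhove, \emph{Two loops in eleven dimensions}, hep-th/9910055.

\bibitem{GV} M.~B.~Green and P.~Vanhove, \emph{Duality and higher derivative terms in M theory}, hep-th/0510027.

\bibitem{Ei} D.~Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer (1995), chapters 19 and 20.

\bibitem{Sc} G.~Scheja, \emph{Fortsetzungss\"atze der komplex-analytischen Cohomologie und ihre algebraische Charakterisierung}, Math.\ Ann.\ \textbf{157} (1964) 75.

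\end{thebibliography}

\end{document}
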